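# The normal rate of convergence of the core

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the core of a replicated exchange economy shrinks to its Walrasian equilibria when the endowments are typical. Our main result gives the optimal exponent of convergence, valid for almost every endowment, for arbitrary concave utilities and any numbers of traders and goods. No differentiability is assumed. The proof combines convex analysis with the geometry of numbers. We also find the exact rate for smooth preferences. It is faster than Debreu's bound $1/n$ as soon as there are more types of traders than goods.

**Key-words:** core, replica economy, convex functions, flatness theorem, Diophantine approximation.

## Introduction

**Motivations and previous work.** Consider an exchange economy with $\ell$ goods and $m$ types of traders, each present in $n$ copies. Debreu and Scarf [DS63], following Edgeworth, proved that its core shrinks to the set of Walrasian equilibria as $n$ grows. The speed of this convergence tells how large a market must be for bargaining to produce competitive outcomes.

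No rate holds for all economies. Convergence can be arbitrarily slow (Shapley [Sha75]), even with infinitely differentiable utilities (Aumann [Aum79]). Debreu [Deb75] proved the bound $O(1/n)$ for smooth preferences and almost every endowment, and Grodal [Gro75] extended it beyond replicas. Cheng [Che81] asked what the *normal* rate is. He extended the bound $1/n$ to boundary consumption under an indecomposability condition, but found that it is no longer normal when indifference surfaces have kinks (see also [Che82]).

Other results bound the *competitive gap*, which is the error in the equilibrium conditions and not the distance to an equilibrium. Anderson showed that the average gap is $O(1/n)$ in general [And78], and $O(1/n^2)$ for smooth preferences and well-chosen prices [And87]. Unpublished work of Geller, which we know only through the survey [And92], uses number theory to obtain an almost quartic rate for the gap with two goods. Non-asymptotic bounds are given in [BE19].

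To our knowledge, no rate valid for almost every endowment was known for general concave utilities. The exact order for general $m$ and $\ell$ was not known in Debreu's setting either.

**The normal rate and its value.** Let $\rho_n(e)$ be the largest distance, in utilities, from the core of the $n$-th replica to the set of equilibria, when the endowments are $e$. For $m,\ell\ge2$ we define two exponents.

| | $\kappa$ (concave utilities) | $\kappa_s$ (smooth preferences) |
|---|---|---|
| $m\le\ell$ | $\dfrac{m-1}{2m-3}$ | $1$ |
| $m>\ell\ge3$ | $\dfrac{m-1}{2\ell-2}$ | $\dfrac{m-1}{\ell-1}$ |
| $\ell=2$ | $m-1$ | $m-1$ |

**Theorem (5.1).** *For any continuous, concave and strictly increasing utilities, $\rho_n(e)=O(n^{-\kappa}\log^2n)$ for almost every $e$. For all $m,\ell\geq 2$ there are such utilities for which $\rho_n(e)=n^{-\kappa+o(1)}$ on a set of endowments of positive measure.*

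**Theorem (5.3).** *For smooth preferences and almost every $e$, the largest distance from a core allocation to the Walrasian allocations lies between $c\,n^{-\kappa_s}$ and $C\,n^{-\kappa_s}\log^2n$ for large $n$.*

Both results have an arithmetic origin. A coalition is a point of $\mathbb Z^m$, so a core allocation determines a convex set without lattice points. Such a set is thin in some integer direction $v$. By duality, the allocation is then an approximate equilibrium for two opposite transfers of wealth $\pm\varepsilon v$. We estimate how rarely this can happen.

**Outline.** Section 1 attaches an integer vector to each core allocation. Section 2 shows that, for almost every endowment, approximate equilibria lie close to exact ones. The upper bounds are proved in Section 3 and the matching examples are built in Section 4. Section 5 puts these together and treats smooth preferences.

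## 1 Definition of the gap of a core allocation

### Replica economies

*Notations.* We set $d=m-1$ and $r=\min(m,\ell)-1$. Thus $\kappa_s=d/r$, and
$$\kappa=\frac d{2r-1}\ \text{ if } r\in\{1,d\},\qquad \kappa=\frac d{2r}\ \text{ if } 1<r<d .$$
The vector $(1,\dots,1)$ is written $\mathbf 1$, and $x\ll y$ means strict inequality in every coordinate. The price simplex is $\Delta=\{p\in\mathbb R^\ell_+ : p\cdot\mathbf 1=1\}$. Let $H=\{y\in\mathbb R^m: y\cdot \mathbf 1=0\}$. The orthogonal projection of $\mathbb Z^m$ on $H$ is a lattice $\Lambda$, whose dual is $\Lambda^*=\mathbb Z^m\cap H$.

Until Theorem 5.3, the utilities $u_1,\dots,u_m:\mathbb R^\ell_+\to\mathbb R$ are continuous, concave and strictly increasing. The endowments are $e=(e_1,\dots,e_m)$ with $e_i\gg0$, and $\omega=\sum e_i$.

A coalition of the $n$-th replica is described by the numbers $\theta\in\{0,\dots,n\}^m\setminus\{0\}$ of its members of each type. It *blocks* an allocation if it can share its own endowments so that all its members are strictly better off. The *core* is the set of unblocked allocations.

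In a core allocation, all traders of type $i$ have utility $u_i(x_i)$, where $x_i$ is their average bundle. Otherwise, take one worst-off trader of each type and give them the bundles $x_i$. By concavity none loses and one gains. That trader can pass a little to the others, so they block.

We therefore regard the core as a set $\mathcal C_n\subset\mathbb R^m$ of utility vectors. Each $U\in\mathcal C_n$ is *realized* by some $x=(x_i)$ with $\sum x_i=\omega$ and $u_i(x_i)=U_i$. The set $\mathcal W$ of Walrasian utility vectors is nonempty, and $\mathcal W\subset\mathcal C_{n+1}\subset\mathcal C_n$. We put
$$\rho_n(e)=\sup_{U\in\mathcal C_n}\operatorname{dist}(U,\mathcal W).$$

### The set of attainable utilities

Fix $R>0$. It suffices to prove the upper bounds for endowments with $\omega\ll R\mathbf 1$, and we assume this in Sections 1 to 3. In the present section, constants depend only on $u$ and $R$.

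Attainable utility vectors lie in $J=\prod[u_i(0),u_i(R\mathbf 1)]$, a compact subset of the open set $\Omega=\prod(-\infty,u_i(2R\mathbf 1))$. For $s\le u_i(2R\mathbf 1)$ and $p\in\Delta$, let
$$P_i(s)=\{x\in[0,2R]^\ell: u_i(x)\ge s\},\qquad E_i(p,s)=\min_{x\in P_i(s)}p\cdot x,$$
and let $E(p,U)=\sum E_i(p,U_i)$. The function $E_i$ is bounded, Lipschitz in $p$, and convex and nondecreasing in $s$. Hence the $E_i(p,U_i)$ are Lipschitz on compact subsets of $\Delta\times\Omega$.

We introduce the closed convex set
$$K=\Big\{(U,w)\in\mathbb R^m\times\mathbb R^\ell : w\ge\sum x_i\ \text{ for some } x_i\in P_i(U_i)\Big\}$$
and, for $U\in\Omega$, the function
$$\varphi(U,w)=\min_{p\in\Delta}\,[\,p\cdot w-E(p,U)\,].$$
It is concave and $1$-Lipschitz in $w$, and $\varphi(U,w+t\mathbf 1)=\varphi(U,w)+t$. By separation, $(U,w)\in K$ if and only if $\varphi(U,w)\ge0$. If $U\in\mathcal C_n$ then $\varphi(U,\omega)=0$, since the grand coalition does not block.

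We also write
$$\psi_U(p)=p\cdot\omega-E(p,U),\qquad g(p,U)=\big(p\cdot e_i-E_i(p,U_i)\big)_{i\le m}.$$
When $x$ realizes $U$, let $Z$ be the $\ell\times m$ matrix with columns $e_i-x_i$. Then $Z\mathbf 1=0$, so $Z^Tp\in H$. The numbers $p\cdot x_i-E_i(p,U_i)$ are nonnegative and their sum is $\psi_U(p)$. In particular
$$|g(p,U)-Z^Tp|\le\psi_U(p).\tag{1}$$

### Core allocations and integer vectors

**Definition 1.1.** Let $x$ realize $U\in\mathcal C_n$, and put $f(y)=\varphi(U,\omega+Zy)$. The *gap* of $x$ is
$$\gamma=\max\{f(y): y\in H,\ |y|\le1\}\ge0 .$$
We denote a maximizer by $y^\circ$, taking $y^\circ=0$ if $\gamma=0$.

This is a dual variant of the minimized gap of [And87]. We use Khintchine's flatness theorem in the following form (see [KL88]).

**Theorem 1.2.** *There is a constant $F_d$ with the following property. If a bounded convex set with nonempty interior in a $d$-dimensional Euclidean space contains no point of a lattice, then there is a nonzero vector $v$ of the dual lattice such that $y\mapsto v\cdot y$ varies by at most $F_d$ on the set.*

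**Proposition 1.3.** *Let $n\ge4$, and let $x$ realize $U\in\mathcal C_n$.*

1. *Some price $p^\circ$ attains the minimum defining $\varphi(U,\omega+Zy^\circ)$ and satisfies $|g(p^\circ,U)|\le\gamma$.*
2. *If $\gamma>0$, there are $v\in\Lambda^*\setminus\{0\}$, a number $\varepsilon\in 2^{\mathbb Z}$ with $cn\gamma\le\varepsilon\le Cn\gamma$, and prices $p^\pm\in\Delta$, such that $\varepsilon|v\cdot y^\circ|\le\gamma$ and*
$$\psi_U(p^\pm)+|Z^Tp^\pm\mp\varepsilon v|\le3\gamma.\tag{2}$$

*In particular $\varepsilon|v|\le C$ and $\gamma\le C/n$.*

*Proof.* For $\xi\in H$, the minimax theorem gives
$$\max_{y\in H,\,|y|\le1}\,[f(y)-\xi\cdot y]=\min_{p\in\Delta}\,[\psi_U(p)+|Z^Tp-\xi|].\tag{3}$$
For $\xi=0$, any minimizer $p^\circ$ forms a saddle point with $y^\circ$. Together with (1), this proves the first claim.

Suppose $\gamma>0$. Let $n_1=\lfloor n/4\rfloor$ and $Y=\{y\in H:|y|\le1,\ f(y)>0\}$. This set is convex and has nonempty interior in $H$. Its closure contains $0$, because $f(0)=0$.

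We claim that $n_1Y$ misses $\Lambda$. A point $y\in\Lambda\cap n_1Y$ is the projection of some $\theta=y+t\mathbf 1\in\mathbb Z^m$ with $2n_1\le t<2n_1+1$, and then $n_1\le\theta_i\le n$. Since $f(y/n_1)>0$, there are $x_i'\in P_i(U_i)$ with $\sum x_i'\ll\omega+Zy/n_1$. Give each member of type $i$ the bundle $x_i+(n_1/\theta_i)(x_i'-x_i)$, whose utility is at least $U_i$. The total used is
$$\sum\theta_ix_i+n_1\Big(\sum x'_i-\omega\Big)\ll\sum\theta_ix_i+Z\theta=\sum\theta_ie_i .$$
By sharing the surplus, $\theta$ blocks. This proves the claim.

Theorem 1.2 now gives $v\in\Lambda^*\setminus\{0\}$ with $|v\cdot y|\le b:=F_d/n_1$ on $Y$. Take $y\in H$ with $|y|\le1$, and write $|v\cdot y|=Mb$.

If $M\le4$, then $f(y)+\gamma M/3\le3\gamma$. If $M>4$, let $t=3/(M-1)$ and $y_t=y^\circ+t(y-y^\circ)$. Then $|v\cdot y_t|\ge2b$, so $f(y_t)\le0$. By concavity $f(y)\le\gamma(4-M)/3$.

In both cases $f(y)+\varepsilon|v\cdot y|\le3\gamma$, where $\varepsilon$ is the largest power of two not exceeding $\gamma/(3b)$. Taking $\xi=\pm\varepsilon v$ in (3) gives (2). The last assertion follows because $Z$ and $\gamma$ are bounded. ∎

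## 2 Approximate equilibria are close to exact ones

Let $\nu=(\lambda,-p)$ with $\lambda\in\mathbb R^m$ and $p\in\Delta$. For $z\in K$, the *deficit*
$$D^\nu(z)=\sup_{z'\in K}\nu\cdot(z'-z)\ge0$$
is convex in $\nu$, and vanishes exactly when $\nu$ is normal to $K$ at $z$.

We call $\nu$ a *lift* of $p$ at $U\in\Omega$ if $\lambda$ is a subgradient of $E(p,\cdot)$ at $U$. In that case $D^\nu(U,w)=p\cdot w-E(p,U)$. For $U\in J$, all lifts satisfy $|\lambda|\le A$, where $A$ depends only on $u$ and $R$.

Let $\mathcal N$ be the set of pairs $\zeta=(z,\nu)$ with $z=(U,w)\in K$, $U\in\Omega$ and $D^\nu(z)=0$. For such a pair, $p\cdot w=E(p,U)$ and $\nu$ is a lift of $p$. We define
$$\mathcal E=\Big\{(\zeta,e)\in\mathcal N\times(\mathbb R^\ell)^m:\ \sum e_i=w,\ \ p\cdot e_i=E_i(p,U_i)\text{ for all }i\Big\}$$
and $\Sigma(e)=\{\zeta:(\zeta,e)\in\mathcal E\}$.

The set $\mathcal E$ is a nonsmooth version of Balasko's equilibrium manifold [Bal75]. We parametrize it in the manner of Minty [Min62]. Sard-type theorems for nonsmooth maps were applied to equilibrium problems in [Rad73] and [Shn94].

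**Lemma 2.1.** *The set $\mathcal E$ is a Lipschitz manifold of dimension $m\ell$. If $e\gg0$ and $\omega\ll R\mathbf 1$, then $\Sigma(e)$ is compact, and the utility vectors occurring in it are exactly those of $\mathcal W$.*

*Proof.* A nonzero normal $(\lambda,-p)$ to $K$ has $p\ge0$. It has $p\ne0$ when $U\in\Omega$, since $U$ can then be moved in any direction by increasing $w$. The projection on $K$ is $1$-Lipschitz. Hence $(z,\nu)\mapsto z+\nu/|\nu|$ is a locally bi-Lipschitz map from $\mathcal N$ onto an open subset of the convex hypersurface $\{\operatorname{dist}(\cdot,K)=1\}$.

Since $p\cdot\mathbf 1=1$, the fibre of $\mathcal E$ over $\zeta$ is parametrized by the projections of $e_1,\dots,e_{m-1}$ on $\mathbf 1^\perp$. This gives locally bi-Lipschitz charts of dimension $(m+\ell-1)+(m-1)(\ell-1)=m\ell$.

A Walrasian equilibrium, together with a lift of its price, gives a point of $\Sigma(e)$. Conversely, let $\zeta\in\Sigma(e)$, and take $x_i\in P_i(U_i)$ with $\sum x_i\le\omega$. Then $p\cdot x_i\geq p\cdot e_i$ for all $i$, so that $p\cdot x_i=p\cdot e_i>0$.

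A bundle $y\in[0,2R]^\ell$ with $u_i(y)>U_i$ costs more than $e_i$. Otherwise $(1-t)y$, for small $t>0$, would contradict $E_i(p,U_i)=p\cdot e_i$. Thus $u_i(x_i)=U_i$, and $x_i$ is a local maximum of $u_i$ on the budget set. By concavity it is a global one. This forces $p\gg0$, and then $\sum x_i=\omega$.

So $U\in\mathcal W\subset J$ and $|\lambda|\le A$. Compactness follows, as the normal bundle of $K$ is closed. ∎

From now on, constants may also depend on $e$ unless stated otherwise.

**Theorem 2.2.** *For almost every $e$, the set $\Sigma(e)$ is finite and the following holds. Let $z=(U,w)\in K$ with $U\in J$, let $\nu=(\lambda,-p)$ with $|\lambda|\le A$, and let $t\ge0$. If*
$$D^\nu(z)\le t^2,\qquad|w-\omega|\le t,\qquad|g(p,U)|\le t,$$
*then $\operatorname{dist}((z,\nu),\Sigma(e))\le Ct$.*

*Proof.* The projection $\pi:(\zeta,e)\mapsto e$ is a Lipschitz map between manifolds of equal dimension. By Rademacher's theorem and the area formula, for almost every $e$ it has an invertible differential, in charts, at every point of $\pi^{-1}(e)$.

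Near each such point $\eta^*$ we have $|\pi(\eta)-e|\ge c|\eta-\eta^*|$. Hence the compact fibre is finite, and on each compact subset of $\mathcal E$,
$$\operatorname{dist}(\eta,\pi^{-1}(e))\le C|\pi(\eta)-e|.\tag{4}$$

We may assume that $t$ is small. Following [BR65], we move $(z,\nu)$ to an exact normal pair. Let $z'$ be the projection of $z+\nu$ on $K$. The vector $\nu+z-z'$ is normal at $z'$, so
$$|z-z'|^2\le\nu\cdot(z'-z)\le t^2 .$$
After normalizing the price, we obtain $\zeta'\in\mathcal N$ within $Ct$ of $(z,\nu)$.

Put $e_i'=e_i+(E_i(p',U_i')-p'\cdot e_i)\mathbf 1$ for $i<m$, and $e_m'=w'-\sum_{i<m}e_i'$. Then $(\zeta',e')$ lies in a fixed compact subset of $\mathcal E$, and $|e'-e|\le Ct$. Now apply (4). ∎

For $\zeta^*\in\mathcal N$, let $x^*$ be the element of least norm among all $x$ with $x_i\in P_i(U_i^*)$ and $\sum x_i\le w^*$. It is a Borel function of $\zeta^*$. If $\zeta^*\in\Sigma(e)$, the proof of Lemma 2.1 shows that $x^*$ is a Walrasian allocation. We write $Z^*$ for its matrix and $L\subset H$ for the range of $Z^{*T}$.

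As $e$ runs through the fibre over such a $\zeta^*$, the matrix $Z^*$ runs through the vector space
$$\mathcal Z_{p^*}=\{Z:\ Z\mathbf 1=0,\ Z^Tp^*=0\}.$$

**Lemma 2.3.** *Suppose that a measurable property of $(\zeta^*,Z^*)$ holds, for each $\zeta^*$, for almost every $Z^*\in\mathcal Z_{p^*}$. Then for almost every $e$ it holds at every $\zeta^*\in\Sigma(e)$.*

*Proof.* By Fubini's theorem the exceptional set is null in $\mathcal E$. Its image under the Lipschitz map $\pi$ is null. ∎

To check such properties we give $\mathcal Z_{p^*}$ its standard Gaussian measure. This measure is invariant under $Z\mapsto ZQ$, for every orthogonal transformation $Q$ of $H$.

We now apply Theorem 2.2 to the core. In the setting of Proposition 1.3, let $z=(U,\omega)$, let $\nu^\pm$ be lifts of $p^\pm$ at $U$, and put
$$\nu^0=\tfrac12(\nu^++\nu^-),\qquad p^0=\tfrac12(p^++p^-),\qquad q=\tfrac12(p^+-p^-).$$

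**Corollary 2.4.** *Let $e$ be as in Theorem 2.2 and let $n$ be large. Let $x$ realize $U\in\mathcal C_n$, and put $\delta=\operatorname{dist}(U,\mathcal W)$. Then*
$$\delta\le C|Zy^\circ|.\tag{5}$$
*If $\delta>0$, then $\gamma>0$ and there is $\zeta^*=(z^*,\nu^*)\in\Sigma(e)$ such that*
$$\delta=|U-U^*|\le C\sqrt\gamma,\qquad|\nu^0-\nu^*|\le C\sqrt\gamma,\tag{6}$$
$$|Z^{*T}q-\varepsilon v|\le C(\gamma+\delta\varepsilon|v|).\tag{7}$$

*Proof.* The point $(U,\omega+Zy^\circ-\gamma\mathbf 1)$ lies in $K$, and a lift of $p^\circ$ has zero deficit there. Since $\gamma\le|Zy^\circ|$, Theorem 2.2 gives (5). In particular $\gamma=0$ implies $\delta=0$.

For $0\le t\le1$, let $\nu^t=(1-t)\nu^0+t\nu^+$. By (1), (2) and convexity, $D^{\nu^t}(z)\le3\gamma$ and $|g(p^t,U)-t\varepsilon v|\le3\gamma$. Therefore
$$\operatorname{dist}((z,\nu^t),\Sigma(e))\le C(\sqrt\gamma+t\varepsilon|v|).$$
Let $\zeta^*$ be the nearest point for $t=0$. Since $\mathcal W$ is finite and $\gamma\le C/n$, we get (6). Since $\Sigma(e)$ is finite, $\zeta^*$ is still the nearest point for some fixed $t_0=t_0(e)>0$. Comparing $t=0$ with $t=t_0$ gives
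$$|\nu^\pm-\nu^*|\le C(\sqrt\gamma+\varepsilon|v|).$$

Put $\beta=\gamma+\delta\varepsilon|v|$, so that $|\nu^\pm-\nu^*|\,\delta\le C\beta$. As $\nu^*$ is normal at $z^*$, we have $\lambda^*\cdot(U-U^*)\le0$. Hence
$$D^{\nu^\pm}(z^*)=D^{\nu^\pm}(z)+\lambda^\pm\cdot(U-U^*)\le3\gamma+(\lambda^\pm-\lambda^*)\cdot(U-U^*)\le C\beta .$$

The deficit $D^\nu(z)$ is the sum over $i$ of the nonnegative numbers
$$\sup\{\lambda_is-p\cdot y:\ y\in P_i(s)\}-(\lambda_iU_i-p\cdot x_i),$$
and likewise for $z^*$. For $\nu=\nu^\pm$ all these numbers are $O(\beta)$. It follows that
$$p^\pm\cdot(x_i-x_i^*)=\lambda_i^\pm(U_i-U_i^*)+O(\beta).$$
Subtracting the two relations gives $q\cdot(x_i-x_i^*)=O(\beta)$. Since $|Z^Tq-\varepsilon v|\le3\gamma$, we obtain (7). ∎

## 3 The core is small for almost every endowment

### Two goods

For a subspace $L$ of $H$, let
$$\operatorname{ht}_L(\eta)=\inf\{|v|:\ v\in\Lambda^*\setminus\{0\},\ \operatorname{dist}(v,L)\le\eta\},$$
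with $\inf\emptyset=\infty$. The following estimate is standard in metric Diophantine approximation.

**Lemma 3.1.** *For almost every $Z\in\mathcal Z_p$, the range $L$ of $Z^T$ satisfies, for small $\eta$,*
$$c\,\eta^{1-d/r}\log^{-2}(1/\eta)\le\operatorname{ht}_L(\eta)\le C\,\eta^{1-d/r}.$$

*Proof.* Under the Gaussian measure, $L$ is a uniformly distributed subspace of dimension $r$. The case $r=d$ is trivial, and the upper bound is Minkowski's convex body theorem.

If $r<d$, a given $v$ lies within $\eta$ of $L$ with probability at most $C(\eta/|v|)^{d-r}$. The sum over $0<|v|\le V$ is at most $C\eta^{d-r}V^r$. Take $\eta=2^{-j}$ and $V=\eta^{1-d/r}j^{-2}$, and apply the Borel–Cantelli lemma. ∎

**Proposition 3.2.** *If $\ell=2$, then $\rho_n(e)=O(n^{-d}\log^2n)$ for almost every $e$.*

*Proof.* We use Corollary 2.4, assuming $\delta>0$. Let $w=Zy^\circ\in\mathbb R^2$. Proposition 1.3 gives $p^\pm\cdot w=O(\gamma)$.

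The vector $q$ is a multiple of $(1,-1)$, and (2) gives $|q|\ge c\varepsilon|v|$ for large $n$. Hence $|w_1-w_2|\le C\gamma/|q|$. The convex combination $p^0\cdot w$ of $w_1$ and $w_2$ is $O(\gamma)$, so $|w|\le C\gamma/|q|$.

By (5), $\delta\varepsilon|v|\le C\gamma$. Using (7) and $\varepsilon\ge cn\gamma$, we get
$$|v|\le\frac C{n\delta},\qquad\operatorname{dist}(v,L)\le\frac Cn .$$
So $\delta\le C/(n\operatorname{ht}_L(C/n))$. Lemmas 2.3 and 3.1, with $r=1$, finish the proof. ∎

### At least as many goods as types

Here we place $\varepsilon v$ in a convex set that depends only on the equilibrium and on a scale. We then show that this set is thin when $\delta$ is large.

For $\zeta^*\in\Sigma(e)$ and $\tau=2^{-j}$, define
$$
\begin{aligned}
K_\tau&=\{z'\in K:\ |z'-z^*|^2\le\tau,\ \ \nu^*\cdot(z^*-z')\le\tau\},\\
\Delta_\tau&=\{p\in\Delta:\ \psi_{U^*}(p)\le\sqrt\tau\},\\
M_\tau&=\{q'\in\Delta_\tau-\Delta_\tau:\ |q'\cdot(w-w')|\le\tau\ \text{ whenever }(U',w),(U',w')\in K_\tau\}.
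\end{aligned}
$$
The set $M_\tau$ is compact, convex and symmetric. It is a Borel function of $\zeta^*$ alone, and does not depend on the position of $e$ in the fibre. Let $\Gamma_\tau$ be the closed $\sqrt\tau$-neighbourhood of $Z^{*T}M_\tau$ in $H$.

**Lemma 3.3.** *For almost every $e$, every $\zeta^*\in\Sigma(e)$ and all large $j$, the following holds. If $tv\in\Gamma_\tau$ with $t>0$ and $v\in\Lambda^*\setminus\{0\}$, then $t^d\le j^2\operatorname{vol}(\Gamma_\tau)$.*

*Proof.* Let $\Gamma\subset H$ be a symmetric convex body, and let $\sigma(s)$ be the fraction of the sphere of radius $s$ that lies in $\Gamma$. The function $\sigma$ is nonincreasing, and $\Lambda^*$ has at most $Cs^d$ nonzero points of norm at most $s$. So a uniformly random orthogonal image of $\Gamma$ meets $\Lambda^*\setminus\{0\}$ with probability at most
$$\sum_{v\ne0}\sigma(|v|)\le C\int_H\sigma(|y|)\,dy=C\operatorname{vol}(\Gamma).$$

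Replacing $Z^*$ by $Z^*Q$ replaces $\Gamma_\tau$ by $Q^T\Gamma_\tau$. Apply the estimate to the dilate of $\Gamma_\tau$ of volume $j^{-2}$. For fixed $\zeta^*$, the statement then fails at level $j$ with Gaussian probability at most $Cj^{-2}$. The Borel–Cantelli lemma and Lemma 2.3 give the result. ∎

**Proposition 3.4.** *If $m\le\ell$, then $\rho_n(e)=O(n^{-d/(2d-1)}\log^2n)$ for almost every $e$.*

*Proof.* We use Corollary 2.4, assuming $\delta>0$. By (6) we may also assume $\gamma\ge n^{-2}$. Choose $\tau=2^{-j}\in[C_1\gamma,2C_1\gamma)$, where $C_1$ is a large constant fixed below. Then $j$ is large with $n$, and $j\le C\log n$.

By (5), the segment $[0,y^\circ]$ contains a point $y$ with $|y|=c\delta$. Since $f(y)\ge0$, both $z=(U,\omega)$ and $(U,\omega+Zy)$ lie in $K$, within $C\sqrt\gamma$ of $z^*$. From (2) and (6),
$$\nu^*\cdot(z^*-z)\le\nu^0\cdot(z^*-z)+C\gamma\le C\gamma,$$
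$$|p^*\cdot Zy|\le\big(|Z^Tp^0|+C\sqrt\gamma\big)|y|\le C\gamma,\qquad\psi_{U^*}(p^\pm)\le3\gamma+C\delta .$$
We can therefore fix $C_1$ so that both points lie in $K_\tau$ and $p^\pm\in\Delta_\tau$.

**Step I: $\varepsilon v\in C\,\Gamma_\tau$.** Let $z'\in K_\tau$. We have $\nu^\pm\cdot(z'-z)\le3\gamma$. The average of these two numbers is
$$\nu^0\cdot(z'-z)=\nu^*\cdot(z'-z^*)+\nu^*\cdot(z^*-z)+(\nu^0-\nu^*)\cdot(z'-z)\ge-C\tau .$$
So both are $O(\tau)$. Applied to two points $(U',w)$ and $(U',w')$ of $K_\tau$, this gives $q\cdot(w-w')=O(\tau)$. Thus $q\in C M_\tau$. The error in (7) is $O(\sqrt\tau)$, and the claim follows.

**Step II: $\operatorname{vol}(\Gamma_\tau)\le C\tau/\delta$.** Let $p\in\Delta_\tau$. Then $\psi_U(p)\le\sqrt\tau+C\delta$. Hence both $p\cdot x_i$ and $p\cdot x_i^*$ equal $E_i(p,U_i^*)+O(\sqrt\tau)$. It follows that $|(Z-Z^*)^Tq'|\le C\sqrt\tau$ for every $q'\in M_\tau$.

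Also $|q'\cdot Zy|\le\tau$, by the definition of $M_\tau$. As $|y|\le C\sqrt\tau$, every $\xi\in\Gamma_\tau$ satisfies $|\xi\cdot y|\le C\tau$. So $\Gamma_\tau$ lies in a ball of fixed radius and in a slab of width $C\tau/\delta$.

**Step III.** Lemma 3.3 now gives $(n\gamma)^d\le C(\gamma/\delta)\log^2n$. Since $\gamma\ge c\delta^2$, we conclude that $n^d\delta^{2d-1}\le C\log^2n$. ∎

### More types than goods

In this case $r=\ell-1$. We bound the gap by counting the possible pairs $p^\pm$. The next lemma says that a linearly perturbed function has few approximate minimizers on average. Its proof uses the logarithmic Laplace transform as a change of variables, as in [Grv90] and [Kla06].

**Lemma 3.5.** *Let $\psi:\Delta\to\mathbb R$ be continuous. For $w\in\mathbf 1^\perp\subset\mathbb R^\ell$, let $N_\tau(w)$ be the set of $p\in\Delta$ at which $\psi(p)+p\cdot w$ is within $\tau$ of its minimum. Then*
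$$\int_{\mathbf 1^\perp}\operatorname{vol}(N_\tau(w))^2\,dw\le C_\ell\,\tau^{\ell-1}.$$

*Proof.* Let $\mu_w$ be the probability measure on $\Delta$ with density proportional to $\exp(-(\psi(p)+p\cdot w)/\tau)$. This density is at most $3/\operatorname{vol}(N_\tau(w))$. Gaussians maximize entropy for a given covariance, so
$$\det\operatorname{Cov}(\mu_w)\ge c_\ell\operatorname{vol}(N_\tau(w))^2 .$$
The barycentre of $\mu_w$ is a smooth function of $w$, with negative definite differential $-\operatorname{Cov}(\mu_w)/\tau$. It is therefore injective, and it takes values in $\Delta$. Hence $\int\tau^{1-\ell}\det\operatorname{Cov}(\mu_w)\,dw\le\operatorname{vol}(\Delta)$. ∎

**Proposition 3.6.** *If $m>\ell$, then $\rho_n(e)=O(n^{-d/(2r)}\log n)$ for almost every $e$.*

*Proof.* Let $n$ be large and $0<\tau\le1$. Let $\mathcal B$ be the set of $e$ for which some allocation realizing a point of $\mathcal C_n$ has gap in $(\tau/2,\tau]$. We show that the outer measure of $\mathcal B$ is at most
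$$C\,n^{-d}\tau^{-r},\tag{8}$$
with constants depending only on $u$ and $R$.

Take $e\in\mathcal B$ and apply Proposition 1.3. There are $O(1)$ possible values of $\varepsilon$. Round $U$ down to a point $\bar U\in\tau\mathbb Z^m$, for which there are $O(\tau^{-m})$ choices. Replace $p^\pm$ by the nearest points of a fixed maximal $\tau$-separated subset of $\Delta$. Then
$$0\le\varphi(\bar U,\omega)\le C\tau,\qquad\psi_{\bar U}(p^\pm)\le C\tau,\qquad g(p^\pm,\bar U)=\pm\varepsilon v+O(\tau).\tag{9}$$
Since $g$ is Lipschitz in $p$ and $\varepsilon\ge cn\tau$, the last relation forces $|q|\ge c\varepsilon$.

We use $(e_1,\dots,e_d,\omega)$ as coordinates, and first fix $\omega$, $\bar U$, $\varepsilon$ and $p^\pm$. For each $i\le d$, relation (9) confines $p^0\cdot e_i$ to a given interval of length $C\tau$. It also confines $q\cdot e_i$ to the $C\tau$-neighbourhood of a given translate of $\varepsilon\mathbb Z$.

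The angle between $p^0$ and the line $\mathbb Rq$ is bounded below, because $q\cdot\mathbf 1=0$ and $p^0\in\Delta$. So the possible $e_i\in[0,R]^\ell$ have measure at most
$$C\tau\cdot\frac\tau{|q|}\Big(1+\frac{|q|}\varepsilon\Big)\le\frac{C\tau}n .$$

Write $\omega=w+t\mathbf 1$ with $w\in\mathbf 1^\perp$, and use the sets of Lemma 3.5 for $\psi=-E(\cdot,\bar U)$. The $\tau/2$-neighbourhoods in $\Delta$ of the possible net points are disjoint and lie in $N_{C\tau}(w)$. So there are at most $C\tau^{-2r}\operatorname{vol}(N_{C\tau}(w))^2$ pairs $p^\pm$.

For given $w$ and $\bar U$, the first relation of (9) confines $t$ to an interval of length $C\tau$. Integrating in $t$ and $w$, and summing over $\bar U$, we get the bound
$$C\,\tau^{-m}\cdot\tau\cdot\tau^{-2r}\cdot\tau^r\cdot(\tau/n)^d=C\,n^{-d}\tau^{-r}.$$
This is (8).

Sum (8) over the powers of two $\tau\ge(n^{-d}\log^2n)^{1/r}$. The result is $O(\log^{-2}n)$, which is summable along $n=2^j$. So for almost every $e$ and all large $n=2^j$, every gap is $O((n^{-d}\log^2n)^{1/r})$. We conclude by (6) and the monotonicity of $\rho_n$. ∎

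## 4 The exponent $\kappa$ cannot be improved

The examples have indifference surfaces with an edge. They are kinked in $k=r-1$ directions and curved in one. We build core allocations whose budget errors, at a suitable price, are exactly proportional to an integer vector.

### The economy

Define affine functions on $\mathbb R^\ell$ by
$$w(x)=\sum_{j=1}^\ell(x_j-1),\qquad s(x)=\Big(\frac{x_j-1}{2\ell}\Big)_{j\le k},\qquad t(x)=\frac{x_r-1}{2\ell}.$$
They are independent, since $r\le\ell-1$.

If $k\ge1$, choose $\chi\in(-\frac12,\frac12)^m$, and define $b_1,\dots,b_m\in\mathbb R^k$ as follows. The first coordinate of $b_i$ is $\chi_i$. For $2\le j\le k$, its $j$-th coordinate is $\frac12$ if $i=j$, and $0$ otherwise. If $k=0$, all terms involving $\mathbb R^k$ are omitted. Let
$$u_i(x)=\min_{\alpha\in[-1,1]^k,\ \beta\in[-1,1]}\ \frac{w(x)+\alpha\cdot s(x)+\beta t(x)+\beta^2/2}{1+\alpha\cdot b_i}.$$
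This is a minimum of affine functions whose partial derivatives are bounded and at least $1/4$. So $u_i$ is continuous, concave and strictly increasing.

We parametrize the endowments by small $\alpha^*\in\mathbb R^k$, $\beta^*\in\mathbb R$, $U^*\in\mathbb R^m$, $T\in H$, and a small $k\times m$ matrix $S$ with rows in $H$ and columns $S_i$:
$$s(e_i)=b_iU_i^*+S_i,\qquad t(e_i)=T_i-\beta^*,\qquad w(e_i)=U_i^*+\tfrac12\beta^{*2}-\alpha^*\cdot S_i-\beta^*T_i .$$
The remaining affine coordinates do not affect utility, and we leave them untraded. All bundles considered are close to $\mathbf 1$.

Let $H_b=\{h\in H:\sum h_ib_i=0\}$. For small $h\in H_b$, the vector $U=U^*+h$ is realized by the bundles with coordinates
$$(w,s,t)=(U_i+\tfrac12\beta^{*2},\ b_iU_i,\ -\beta^*).$$
For $h=0$ this is a Walrasian equilibrium, whose price is the linear part of $w+\alpha^*\cdot s+\beta^*t$.

Define $G:\mathbb R^k\times H_b\to H$ by
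$$G(a,h)_i=a\cdot S_i-\big(1+(\alpha^*+a)\cdot b_i\big)h_i .$$
Suppose that $\theta$ blocks $U^*+h$. Write the definition of $u_i$ at $(\alpha^*+a,\beta^*+\beta)$ for each member, and sum over the members. This gives
$$\big(G(a,h)+\beta T+\tfrac12\beta^2\mathbf 1\big)\cdot\theta>0\qquad\text{for all }|a|_\infty\le\tfrac12,\ |\beta|\le\tfrac12 .\tag{10}$$

For almost all parameters, the differential of $G$ at $0$ is invertible and $T$ is not in the row space of $S$. Indeed, invertibility holds when the matrix $\sum_i b_iS_i^T/(1+\alpha^*\cdot b_i)$ is nonsingular. This is the case for $\alpha^*=0$ and generic $\chi$ and $S$.

At such parameters the map $(\alpha^*,\beta^*,U^*,S,T)\mapsto(w(e_i),s(e_i),t(e_i))_i$ is a local diffeomorphism. To see this, note that both sides have dimension $(k+2)m$. A variation that fixes the endowments must fix $\beta^*$ and $T$, and its components along $(\alpha^*,U^*)$ lie in the kernel of $dG_0$. Hence it vanishes.

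Let $(a^\circ,h^\circ)$ solve $dG_0(a^\circ,h^\circ)=T$. Then $h^\circ\ne0$, and $h^\circ_j=0$ for $2\le j\le k$. Put $V=(\chi_ih_i^\circ)_i\in H$, or $V=0$ if $k=0$. For bounded $a$ and small $\tau$, a direct computation gives
$$G(a+\tau a^\circ,\tau h^\circ)=S^Ta+\tau T-a_1\tau V+O(\tau^2).\tag{11}$$

### Integer transfers

Fix $\eta>0$, and put $N=n\log n$ and $\delta=N^{-\kappa-\eta}$.

**Lemma 4.1.** *For almost all parameters, including $\chi$, the following holds. For every $C_0$ and all large $n=2^j$, no $y\in\Lambda\setminus\{0\}$ satisfies*
$$|y|\le C_0N,\qquad|Sy|\le C_0N\delta^2,\qquad|T\cdot y|\le C_0N\delta,\qquad|V\cdot y|\le C_0N\delta .$$

*Proof.* It suffices to treat each integer $C_0$ separately.

Suppose first that $r\in\{1,d\}$. We ignore the condition on $V$, and take $S$ and $T$ Gaussian. The expected number of solutions is at most
$$C\sum_{0<|y|\le C_0N}\Big(\frac{N\delta^2}{|y|}\Big)^k\,\frac{N\delta}{|y|}\le CN^d\delta^{2r-1}\log N\le CN^{-\eta}\log N .$$
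The Borel–Cantelli lemma applies.

Now suppose $1<r<d$. The vector $V$ lies in
$$H_0=\{y\in H:\ y_j=0\text{ for }2\le j\le k\},$$
a space of dimension $d-r+2\ge3$. We claim that the rational map from the parameters to $(S,T,V)\in H^k\times H\times H_0$ is a submersion at some point.

Take $\alpha^*=0$. Choose $h^\circ\in H_0$ whose coordinates outside $\{2,\dots,k\}$ are all nonzero. Choose $\chi\perp h^\circ$, not constant on those coordinates. Take $S$ generic and $T=-h^\circ$, so that $a^\circ=0$. When $\chi$ moves in the hyperplane orthogonal to $h^\circ$, the solution $(0,h^\circ)$ does not change, and $V$ moves linearly in all directions of $H_0$. This proves the claim.

The map is therefore a submersion almost everywhere, and preimages of null sets are null. So we may take $S$, $T$ and $V$ to be independent Gaussians.

Let $y_0$ be the projection of $y$ on $H_0$. The vectors with $y_0=0$ lie in a fixed space of dimension $k-1$, on which $S$ is almost surely injective. Since $N\delta^2\to0$, they give no solution for large $n$.

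The nonzero $y_0$ belong to a lattice of $H_0$, so the sum of $1/|y_0|$ over the remaining $|y|\le X$ is $O(X^{d-1})$. The expected number of these solutions is thus at most
$$C\sum_{|y|\le C_0N,\ y_0\ne0}\Big(\frac{N\delta^2}{|y|}\Big)^k\frac{N\delta}{|y|}\,\frac{N\delta}{|y_0|}\le CN^d\delta^{2r}\log N\le CN^{-\eta}\log N .$$
We conclude as before. ∎

**Proposition 4.2.** *For almost every $\chi$, there is a set of endowments of positive measure on which $\rho_n(e)\ge n^{-\kappa-o(1)}$.*

*Proof.* Fix parameters for which Lemma 4.1 holds for every rational $\eta>0$, and for which $\mathcal W$ is finite. By Fubini's theorem, the local diffeomorphism above and Theorem 2.2, for almost every $\chi$ the corresponding endowments have positive measure. Let $n=2^j$ be large.

Let $c_0$ be a small constant. Consider the convex body of all vectors $S^Ta+\tau T-\sigma V+\xi$ with
$$a\in[c_0,2c_0]^k,\qquad\tau\in[\delta,2\delta],\qquad\sigma\in[c_0\delta,2c_0\delta],\qquad\xi\in H,\ |\xi|\le\delta^2 .$$
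It contains a point of the lattice $N\delta^2\Lambda^*$. Otherwise Theorem 1.2 would produce a vector $y$ excluded by Lemma 4.1.

If $k\ge1$, multiply this point by $\sigma/(a_1\tau)\in[\frac14,2]$ and rename the coefficients. In all cases we obtain $v\in\Lambda^*$ and $\varepsilon\ge N\delta^2/4$ with
$$\varepsilon v=S^Ta+\tau T-a_1\tau V+O(\delta^2),\qquad|a|_\infty\le4c_0,\qquad\delta/4\le\tau\le4\delta .$$
For $c_0$ small, (11) and the inverse function theorem give $(\hat a,h)$ such that
$$G(\hat a,h)=\varepsilon v,\qquad|\hat a|_\infty\le\tfrac14,\qquad h=\tau h^\circ+O(\delta^2).$$

We claim that $U^*+h\in\mathcal C_n$. Let $S_h$ be the matrix with columns $S_i-h_ib_i$. Uniformly in $a'$,
$$G(\tau a^\circ+a',h)=\tau T+S_h^Ta'+O(\delta^2).$$
Suppose that $\theta$ blocks. Inequality (10) with $\beta=-\tau$ and all $|a'|_\infty\le\frac14$ gives $|S_h\theta|\le Cn\delta^2$. With $\beta=-2\tau$ and $a'=0$, it gives $\tau T\cdot\theta\le Cn\delta^2$. Hence
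$$\varepsilon\,v\cdot\theta=G(\hat a,h)\cdot\theta\le Cn\delta^2<\varepsilon .$$
But (10) at $(\hat a,0)$ gives $v\cdot\theta>0$. This is impossible, since $v\cdot\theta$ is an integer.

As $\mathcal W$ is finite, $\rho_n(e)\ge|h|\ge c\,(n\log n)^{-\kappa-\eta}$ for large $n=2^j$. Monotonicity of $\rho_n$ extends this to all large $n$, and $\eta$ is arbitrary. ∎

## 5 Rates of convergence for concave and smooth economies

Propositions 3.2, 3.4 and 3.6 cover all pairs $(m,\ell)$. Letting $R$ run through the integers and adding Proposition 4.2, we obtain the main result.

**Theorem 5.1.** *Let $m,\ell\ge2$. For any continuous, concave and strictly increasing $u_1,\dots,u_m:\mathbb R^\ell_+\to\mathbb R$ and almost every $e\gg0$,*
$$\rho_n(e)=O(n^{-\kappa}\log^2n).$$
*There are such utilities for which $\rho_n(e)=n^{-\kappa+o(1)}$ on a set of endowments of positive measure.*

*Remarks 5.2.*

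1. We always have $\kappa>1/2$. We have $\kappa\ge1$ exactly when $m=2$, $\ell=2$ or $m\ge2\ell-1$. These are the cases in which Debreu's bound survives the removal of smoothness, up to logarithms. For three types and three goods, the exponent is $2/3$.
2. Distances in Theorem 5.1 are measured in utilities, since a utility vector need not determine an allocation. We make no claim that the logarithmic factor is optimal.

We finally consider smooth preferences in Debreu's sense. Each $u_i$ is now of class $C^2$ on the open orthant, with $\nabla u_i\gg0$. Its Hessian is negative definite on $\nabla u_i^\perp$, and its upper level sets are convex and closed in $\mathbb R^\ell$. Demand is then $C^1$.

An endowment is *regular* if all zeros of the excess demand in normalized prices are nondegenerate. Almost every endowment is regular, and then has finitely many equilibria [Deb70].

Core allocations treat traders of the same type equally. Let $\tilde\rho_n(e)$ be the largest distance in $(\mathbb R^\ell)^m$ from a core allocation to the set of Walrasian allocations. Each equilibrium $x^*$ has a matrix $Z^*$ and a space $L$ as before. Let $\operatorname{ht}(\eta)$ be the least value of $\operatorname{ht}_L(\eta)$ over all equilibria.

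**Theorem 5.3.** *For smooth preferences, every regular $e$ and all large $n$,*
$$\frac c{n\operatorname{ht}(c/n)}\le\tilde\rho_n(e)\le\frac C{n\operatorname{ht}(C/n)} .$$
*Consequently, for almost every $e$ and all large $n$,*
$$c\,n^{-d/r}\le\tilde\rho_n(e)\le C\,n^{-d/r}\log^2n .$$

*Proof.* By [DS63] and compactness, for large $n$ every core allocation is close to some equilibrium $x^*$. By regularity and the implicit function theorem, the Pareto optima $x$ near $x^*$ are parametrized by their transfers $g=Z^Tp\in H$, where $p$ is the supporting price. Moreover $c|g|\le|x-x^*|\le C|g|$.

There are constants $A_1,A_2>0$ such that, for these allocations,
$$g\cdot\theta>A_1\frac{|Z\theta|^2}{|\theta|_1}\ \Longrightarrow\ \theta\text{ blocks }x\ \Longrightarrow\ g\cdot\theta>A_2\frac{|Z\theta|^2}{|\theta|_1}.\tag{12}$$
For the first implication, give each member the bundle $x_i+Z\theta/|\theta|_1$ and use Taylor's formula.

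For the second, curvature near $x_i$ and convexity show that any bundle $y$ preferred to $x_i$ satisfies $p\cdot(y-x_i)>c\,\Phi(|y-x_i|)$, where $\Phi(t)=t^2/(1+t)$. The function $\Phi$ is convex and increasing. Sum over the members, and apply Jensen's inequality together with $|Z\theta|\le C|\theta|_1$.

Below, the subscripts $L$ and $\perp$ denote the components in $L$ and in its orthogonal complement in $H$.

*Upper bound.* Let $x$ be in the core, with $\delta=|g|\in(0,1]$. Put
$$Y=\{y\in H:\ |y|\le1,\ g\cdot y>A_1|Zy|^2\}.$$
Lifting lattice points to coalitions as in Proposition 1.3, we see from (12) that $n_1Y$ misses $\Lambda$.

Let $\xi=g_\perp/|g_\perp|$, or $\xi=0$ if $g_\perp=0$. Consider $y=c_0(g+\xi)+c_0^2y'$, where $|y'_L|\le\delta$ and $|y'_\perp|\le1$. Then
$$g\cdot y\ge(c_0-c_0^2)(\delta^2+|g_\perp|),\qquad|Zy|\le|Z^*y_L|+C\delta|y|\le Cc_0\delta .$$
For a small constant $c_0$, all these points lie in $Y$. Theorem 1.2 gives $v\in\Lambda^*\setminus\{0\}$ with $\delta|v_L|+|v_\perp|\le C/n$. Hence $\operatorname{ht}(C/n)\le C/(n\delta)$.

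*Lower bound.* Let $v\in\Lambda^*\setminus\{0\}$ satisfy $|v_\perp|\le c_0/n$. Let $x$ be the Pareto optimum with transfers $g=c_0v/(n|v|^2)$. Suppose that $\theta$ blocks $x$. By (12), the integer $j=v\cdot\theta$ is positive.

Since $j\le|v||\theta_L|+c_0\sqrt m$, we have $|\theta_L|\ge j/(2|v|)$ for small $c_0$. Let $s_0$ be the least nonzero singular value of $Z^*$. For small $c_0$,
$$|Z\theta|\ge s_0|\theta_L|-Cn|g|\ge\frac{s_0j}{4|v|}.$$
Then (12) gives $c_0j>A_2s_0^2j^2/(16m)$, which is false if $c_0$ is small enough. So $x$ is in the core, at distance at least $c/(n|v|)$ from the equilibria.

*Almost every endowment.* Every pair consisting of an endowment and one of its equilibria is obtained by choosing a price $p$, the $m$ wealths, and $Z^*\in\mathcal Z_p$. The endowment is a $C^1$ function of these $m\ell$ parameters. As in Lemma 2.3, the conclusion of Lemma 3.1 therefore holds at every equilibrium of almost every $e$. This gives the second statement. ∎

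**Corollary 5.4.** *In a regular smooth economy, $\tilde\rho_n(e)$ has exact order $1/n$ if the space $L$ of some equilibrium contains a nonzero integer vector. Otherwise $\tilde\rho_n(e)=o(1/n)$.*

*Proof.* As $\eta\to0$, $\operatorname{ht}(\eta)$ stays bounded in the first case and tends to infinity in the second. ∎

## References

[And78] R. M. Anderson. An elementary core equivalence theorem. *Econometrica* 46, 1978.

[And87] R. M. Anderson. Gap-minimizing prices and quadratic core convergence. *J. Math. Econom.* 16, 1987.

[And92] R. M. Anderson. The core in perfectly competitive economies. In *Handbook of Game Theory with Economic Applications*, vol. 1. North-Holland, 1992.

[Aum79] R. J. Aumann. On the rate of convergence of the core. *Internat. Econom. Rev.* 20:349–357, 1979.

[Bal75] Y. Balasko. The graph of the Walras correspondence. *Econometrica* 43, 1975.

[BE19] S. Barman and F. Echenique. The Edgeworth conjecture with small coalitions and approximate equilibria in large economies. arXiv:1905.05165, 2019.

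[BR65] A. Brøndsted and R. T. Rockafellar. On the subdifferentiability of convex functions. *Proc. Amer. Math. Soc.* 16, 1965.

[Che81] H.-C. Cheng. What is the normal rate of convergence of the core? (Part I). *Econometrica* 49:73–83, 1981.

[Che82] H.-C. Cheng. Generic examples on the rate of convergence of the core. *Internat. Econom. Rev.* 23, 1982.

[Deb70] G. Debreu. Economies with a finite set of equilibria. *Econometrica* 38, 1970.

[Deb75] G. Debreu. The rate of convergence of the core of an economy. *J. Math. Econom.* 2, 1975.

[DS63] G. Debreu and H. Scarf. A limit theorem on the core of an economy. *Internat. Econom. Rev.* 4, 1963.

[Gro75] B. Grodal. The rate of convergence of the core for a purely competitive sequence of economies. *J. Math. Econom.* 2, 1975.

[Grv90] M. Gromov. Convex sets and Kähler manifolds. In *Advances in Differential Geometry and Topology*. World Scientific, 1990.

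[KL88] R. Kannan and L. Lovász. Covering minima and lattice-point-free convex bodies. *Ann. of Math.* 128, 1988.

[Kla06] B. Klartag. On convex perturbations with a bounded isotropic constant. *Geom. Funct. Anal.* 16, 2006.

[Min62] G. J. Minty. Monotone (nonlinear) operators in Hilbert space. *Duke Math. J.* 29, 1962.

[Rad73] T. Rader. Nice demand functions. *Econometrica* 41, 1973.

[Sha75] L. S. Shapley. An example of a slow-converging core. *Internat. Econom. Rev.* 16, 1975.

[Shn94] C. Shannon. Regular nonsmooth equations. *J. Math. Econom.* 23, 1994.
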